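\documentclass[a4paper,11pt,reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\LIP}{\mathrm{LIP}}
\newcommand{\Ho}{H^{1,2}_0}
\newcommand{\Hh}{\hat H^{1,2}_0}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lipa}{lip_a}
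\DeclareMathOperator{\RCD}{RCD}

\begin{document}
\title{A direct proof of local spectral convergence\\ in $\RCD^*(K,N)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the Ambrosio--Honda criterion for the convergence of Dirichlet spectra of balls from the
Bakry--\'Emery estimate, the Bishop--Gromov inequality and the Arzel\`a--Ascoli theorem. No stability
result for energies, heat flows or Laplacians is used.
\end{abstract}

\tableofcontents

\section{Introduction}

Let
\begin{equation}\label{eq:conv}
(X_i,\dist_i,\bar x_i,\meas_i)\stackrel{mGH}{\to}(X,\dist,\bar x,\meas)
\end{equation}
be a sequence of $\RCD^*(K,N)$ spaces converging in the pointed measured Gromov--Hausdorff (mGH) sense.
When the diameters are bounded, the eigenvalues of the Laplacian converge. For Riemannian manifolds this is
Fukaya's conjecture \cite{Fukaya}, settled by Cheeger--Colding \cite{CC}, and the general case is due to
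Gigli--Mondino--Savar\'e \cite{GMS}. The Dirichlet eigenvalues $\lambda^D_k$ of balls behave differently:
given $z_i\to z$ and $R_i\to R$, the relation
\begin{equation}\label{eq:eig}
\lim_{i\to\infty}\lambda_k^D(B_{R_i}(z_i))=\lambda_k^D(B_R(z))\qquad\forall k\ge1
\end{equation}
can fail.

\begin{example}
Let $X_i=X$ be the circle of length $2\pi$. A ball of radius $R_i>\pi$ is the whole circle, so its first
eigenvalue is $0$. A ball of radius $\pi$ misses one point, and its first eigenvalue is $1/4$. For examples
of this kind in which the radius stays fixed, see \cite{AH,ZZ}.
\end{example}

Ambrosio--Honda found the exact obstruction \cite[Theorem 3.4, with Proposition 3.3 and Lemma 2.12]{AH}.
Eigenvalues and eigenfunctions converge for all $z_i\to z$ and $R_i\to R$ if and only if the local Cheeger
energies Mosco converge, and this happens if and only if
\begin{equation}\label{eq:crit}
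\Ho(B_R(z))=\bigcap_{\epsilon>0}\Ho(B_{R+\epsilon}(z)).
\end{equation}
Moreover, \eqref{eq:crit} fails for at most countably many $R$. Independently, Zhang--Zhu \cite{ZZ} studied
local spectral convergence under an assumption on $\partial B_R(z)$. For Euclidean domains the question is
classical, see for instance \cite{BV}.

The argument of \cite{AH} localizes the global stability theory. It takes from \cite{GMS,AH17} the Mosco
convergence of the Cheeger energies, with equi-Lipschitz recovery sequences, together with a Rellich theorem
on varying spaces and the stability of the Laplacian. It then applies the cut-off functions with bounded
Laplacian of \cite{MN}. In \cite{GMS}, Mosco convergence is in turn obtained in the Wasserstein space, by
identifying the squared slope of the entropy with the Fisher information. The recent proofs of Mosco
convergence in \cite{NRV,ANRV} use test plans and polygonal Wasserstein interpolations instead. The methods of
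\cite{GMS,NRV,ANRV} apply well beyond the $\RCD^*(K,N)$ class.

The purpose of this note is to prove the whole Ambrosio--Honda criterion (Theorem~\ref{thm:main} with
Corollary~\ref{cor:hat}) without any of these tools. Curvature enters only through two standard facts about a
\emph{single} space, (BE) and (BG) below. The heat flow replaces a bounded Sobolev function by a nearby
function $u$ satisfying
\begin{equation}\label{eq:two}
|u(x)-u(y)|\le g(x)\,\dist(x,y)+L\,\dist(x,y)^{3/2},
\end{equation}
where $\int g^2$ hardly exceeds the original energy, and where neither $L$ nor the moduli of continuity of
$u$ and $g$ depend on the space. This one inequality gives both halves of Mosco convergence. It contains no
derivatives, so it survives uniform limits, and this yields compactness and lower semicontinuity. It also
provides an explicit extension of $u$ to the ambient space, and this yields recovery sequences and the
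description of the right hand side of \eqref{eq:crit}. We obtain in addition that the convergence of the
eigenvalues alone already implies \eqref{eq:crit}.

Several ingredients have precedents. Heat smoothing and the Bakry--\'Emery estimate are used to prove lower
semicontinuity in \cite[Lemma 5.8]{AH17} and \cite{ABS}, where the results of \cite{GMS} are an input. A
Dirichlet form approach to Mosco convergence under Kato bounds is developed in \cite{CMT}. Building recovery
sequences from the upper semicontinuity of the asymptotic Lipschitz constant is an idea of \cite{GMS,AH17},
see also \cite[Theorem 4.4]{Gigli}. Our extension is a variant of McShane's formula, close in spirit to the
general construction of \cite{DGP} (compare also \cite[Lemma 10.7]{Cheeger}); because of \eqref{eq:two} it
takes only a few lines.

In Section~\ref{sec:prelim} we fix the notation, state the facts we use, and prove \eqref{eq:two} and its
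consequences on a fixed space. In Section~\ref{sec:stab} we let the space vary and prove the criterion.

\section{Notation and preliminary estimates}\label{sec:prelim}

Fix $K\in\mathbb R$ and $N\in[1,\infty)$, and let $(X,\dist,\meas)$ be an $\RCD^*(K,N)$ space with
$\supp\meas=X$. Such a space is proper and geodesic. We write $B_r(x)$ for open balls, $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2$, and $\LIP_b$, $\LIP_c$ for the bounded
and the compactly supported Lipschitz functions.

The energy $\En=2\Ch$ is the $L^2$-lower semicontinuous envelope of $\int|\nabla f|^2\di\meas$,
$f\in\LIP_b\cap L^2$, where $|\nabla f|$ is the slope. It does not increase under truncation. It is a
quadratic form, and its domain $H^{1,2}(X)$ is a separable Hilbert space with scalar product
$\langle\cdot,\cdot\rangle+\En(\cdot,\cdot)$. One has $\En(f)=\int\Gamma(f)\di\meas$, with
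$0\le\Gamma(f)\le\Lip(f)^2$ when $f$ is Lipschitz. The heat flow $h_t$ is the symmetric Markov semigroup
associated with $\En$. In particular it contracts every $L^p$ norm, and $(h_tf)^2\le h_t(f^2)$. Since
$(1-e^{-s})^2\le s$ for $s\ge0$, the spectral theorem gives
\begin{equation}\label{eq:heat}
\|h_tf-f\|^2\le t\,\En(f),\qquad \En(h_tf)\le\En(f).
\end{equation}

We use the following two consequences of the curvature assumption.
\begin{itemize}
\item[(BE)] (\emph{Bakry--\'Emery estimates}, \cite[Section 6]{AGS14}, \cite[Theorem 3.17]{AGS15}.)
For $t>0$ there is $\ell=\ell(K,t)>0$ such that, for $f\in L^2\cap L^\infty$, the function $h_tf$ has a
representative with $\Lip(h_tf)\le\ell\|f\|_{L^\infty}$. With these representatives,
$$
|\nabla h_tf|^2\le e^{-2Kt}h_t\Gamma(f)\quad\text{everywhere in $X$, for all $f\in H^{1,2}(X)\cap\LIP_b(X)$.}
$$
\item[(BG)] (\emph{Bishop--Gromov inequality}, \cite{Sturm,EKS}.) There is a continuous function
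$V:(0,\infty)\to(0,\infty)$, depending only on $K$ and $N$, such that $r\mapsto\meas(B_r(x))/V(r)$ is
nonincreasing for all $x\in X$.
\end{itemize}
Letting $r\downarrow R$ in $\meas(B_r(x))\le\meas(B_R(x))V(r)/V(R)$ shows that spheres are negligible.

\subsection{mGH convergence}

As in \cite{AH}, we realize \eqref{eq:conv} in a proper metric space $(Y,\dist)$. Thus $X_i=\supp\meas_i$ and
$X=\supp\meas$ are subsets of $Y$, $\bar x_i\to\bar x$, and $\meas_i\to\meas$ in duality with $C_c(Y)$.
Decreasing $K$ and increasing $N$ if necessary, we use the same constants for the sequence and for its limit.
Balls of $Y$ are denoted by $B^Y_r$.

By the convergence of the measures, each point of $X$ is a limit of points of $X_i$, and
$\inf_i\meas_i(B_1(\bar x_i))>0$. Applying (BG) to a ball centered at $y$ and containing $B_1(\bar x_i)$, we
get
\begin{equation}\label{eq:mass}
\inf\{\meas_i(B_r(y)):\ i\in\mathbb N,\ y\in C\cap X_i\}>0\qquad\text{for all $r>0$ and $C\subset Y$ compact.}
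\end{equation}

\begin{definition}[$L^2$-convergence]
Functions $f_i\in L^2(\meas_i)$ converge \emph{weakly} to $f\in L^2(\meas)$ if $\sup_i\|f_i\|<\infty$ and
$\int\varphi f_i\di\meas_i\to\int\varphi f\di\meas$ for all $\varphi\in C_c(Y)$. They converge
\emph{strongly} if also $\limsup_i\|f_i\|\le\|f\|$.
\end{definition}

For bounded sequences, countably many test functions $\varphi$ suffice. The Cauchy--Schwarz inequality and the
Riesz theorem then show that bounded sequences have weakly convergent subsequences, and that
$\|f\|\le\liminf_i\|f_i\|$ under weak convergence.

The asymptotic Lipschitz constant of $\varphi:Y\to\mathbb R$ is the upper semicontinuous function
$$
\lipa\varphi(y):=\inf_{r>0}\Lip\bigl(\varphi|_{B_r^Y(y)}\bigr).
$$
It dominates the slope of every restriction of $\varphi$. Hence, for $\varphi\in\LIP_c(Y)$,
\begin{equation}\label{eq:usc}
\limsup_{i\to\infty}\En_i(\varphi)\le\limsup_{i\to\infty}\int(\lipa\varphi)^2\di\meas_i
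\le\int(\lipa\varphi)^2\di\meas,
\end{equation}
where $\En_i$ is the energy of $X_i$.

\subsection{Smoothing and local Sobolev spaces}

\begin{lemma}[Smoothing]\label{lem:smooth}
Let $f\in H^{1,2}(X)$ with $|f|\le M$, and let $t>0$. There exist $L=L(K,t,M)\ge1$ and functions $u$ and
$g\ge0$ on $X$ such that $u$ and $g^2$ are $L$-Lipschitz and bounded by $L$, \eqref{eq:two} holds for all
$x,y\in X$, and
$$
\|u-f\|^2\le t\,\En(f),\qquad \|g\|^2\le e^{-Kt}\En(f).
$$
\end{lemma}
\begin{proof}
Put
$$
v:=h_{t/2}f,\qquad u:=h_{t/2}v=h_tf,\qquad g^2:=e^{-Kt}h_{t/2}\Gamma(v).
$$
The integral bounds follow from \eqref{eq:heat}. By (BE), $\Gamma(v)\le\ell(K,t/2)^2M^2$. A second
application of (BE) gives the uniform and Lipschitz bounds on $u$ and $g^2$, as well as $|\nabla u|\le g$.
Along a geodesic from $x$ to $y$ we have $g\le g(x)+(L\,\dist(x,y))^{1/2}$, and integration gives
\eqref{eq:two}.
\end{proof}

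\begin{lemma}[Approximation by functions on $Y$]\label{lem:ambient}
Let $U\subset Y$ be open, and let $f\in H^{1,2}(X)$ vanish a.e.\ outside a compact set $C\subset U$. For every
$\epsilon>0$ there is $\varphi\in\LIP_c(U)$ with
$$
\|\varphi-f\|_{L^2(\meas)}<\epsilon,\qquad \int(\lipa\varphi)^2\di\meas<\En(f)+\epsilon.
$$
\end{lemma}
\begin{proof}
By truncation we may assume that $f$ is bounded. Take $u,g,L$ from Lemma~\ref{lem:smooth} and define
$$
\tilde u(y):=\min_{x\in X}\bigl\{u(x)+g(x)\,\dist(x,y)+2L\,\dist(x,y)^{3/2}\bigr\},\qquad y\in Y.
$$
Since $u$ is bounded and $X$ is proper, a minimizer $x_y$ exists, and it stays bounded when $y$ does. Using
$x_y$ as a competitor for $y'$, we find
\begin{equation}\label{eq:ext}
\tilde u(y')-\tilde u(y)\le\Bigl(g(x_y)+3L\bigl(\dist(x_y,y)+\dist(y,y')\bigr)^{1/2}\Bigr)\dist(y,y'),
\end{equation}
so $\tilde u$ is Lipschitz on bounded sets. If $y=p\in X$, then by \eqref{eq:two} the expression in braces is
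at least $u(p)+L\,\dist(x,p)^{3/2}$. Hence $\tilde u(p)=u(p)$ and $p$ is the only minimizer. By compactness
$x_y\to p$ as $y\to p$, and \eqref{eq:ext} gives $\lipa\tilde u(p)\le g(p)$.

Choose $\chi\in\LIP_c(U)$, independent of $t$, with $0\le\chi\le1$ and $\chi=1$ near $C$. Put
$\varphi:=\chi\tilde u$. Since $\lipa\chi=0$ on $C$ and $f=0$ outside $C$, we have $\meas$-a.e.
$$
|\varphi-f|\le|u-f|,\qquad \lipa\varphi\le g+|u|\lipa\chi\le g+\Lip(\chi)|u-f|.
$$
It remains to take $t$ small.
\end{proof}

\begin{definition}[The spaces $\Ho$ and $\Hh$]
Let $B=B_R(z)\subset X$. The space $\Ho(B)$ is the closure of $\LIP_c(B)$ in $H^{1,2}(X)$. It is contained in
the closed subspace
$$
\Hh(B):=\{f\in H^{1,2}(X):\ f=0\ \text{a.e.\ in }X\setminus B\}.
$$
The local Cheeger energy $\Ch_{(z,R)}$ equals $\frac12\En$ on $\Ho(B)$ and $+\infty$ elsewhere in $L^2$.
\end{definition}

\begin{corollary}\label{cor:hat}
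For all $z\in X$ and $R>0$,
$$
\Hh(B_R(z))=\bigcap_{\epsilon>0}\Ho(B_{R+\epsilon}(z)).
$$
For fixed $z$, this space differs from $\Ho(B_R(z))$ for at most countably many $R$.
\end{corollary}
\begin{proof}
The inclusion $\supset$ holds because spheres are negligible. By Lemma~\ref{lem:ambient}, any
$f\in\Hh(B_R(z))$ is the $L^2$-limit of an $H^{1,2}$-bounded sequence in $\LIP_c(B_{R+\epsilon}(z))$. Since
closed subspaces are weakly closed, $f\in\Ho(B_{R+\epsilon}(z))$.

Let $W_R$ be the orthogonal complement of $\Ho(B_R(z))$ in $\Hh(B_R(z))$. For $R<R'$ we have
$W_R\subset\Ho(B_{R'}(z))$, so $W_R\perp W_{R'}$. By separability, only countably many $W_R$ are nonzero.
\end{proof}

\section{Stability of homogeneous Dirichlet problems on balls}\label{sec:stab}

Fix $z\in X$ and $R>0$. Given $X_i\ni z_i\to z$ and $R_i\to R$, we abbreviate $B:=B_R(z)\subset X$ and
$B_i:=B_{R_i}(z_i)\subset X_i$. Functions on balls are extended by zero.

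\begin{proposition}[Compactness and lower semicontinuity]\label{prop:lower}
Let $f_i\in\Ho(B_i)$ be bounded in $H^{1,2}$ and converge weakly to $f$. Then the convergence is strong,
$f\in\Hh(B)$, and $\En(f)\le\liminf_i\En_i(f_i)$.
\end{proposition}
\begin{proof}
A test function supported outside the closed ball of center $z$ and radius $R$ vanishes on $B_i$ for large
$i$. As spheres are negligible, $f=0$ a.e.\ outside $B$. After scaling and passing to subsequences, we may
assume that $\|f_i\|_{H^{1,2}}\le1$, $\|f_i\|\to a$ and $\En_i(f_i)\to b$. We must show that $a\le\|f\|$ and
$\En(f)\le b$. Fix $t>0$ and a compact set $C\subset Y$ containing all the $B_i$.

We first truncate. Let $A_i:=\{|f_i|>M\}$, and let $h^i_t$ be the heat flow of $X_i$. The nonnegative function
$h^i_t1_{A_i}$ is $\ell(K,t)$-Lipschitz and has integral at most $M^{-2}$. Averaging it over $B_r(y)$ gives
$$
h^i_t1_{A_i}(y)\le\ell(K,t)\,r+\frac{1}{M^2\,\meas_i(B_r(y))}.
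$$
By \eqref{eq:mass} we can choose $r$ and then $M$, independently of $i$, so that $h^i_t1_{A_i}\le t$ on
$C\cap X_i$. Then
$$
\|f_i1_{A_i}\|\le\|f_i-h^i_tf_i\|+\Bigl(\int_{A_i}h^i_t(f_i^2)\di\meas_i\Bigr)^{1/2}
\le\sqrt t+\Bigl(\int f_i^2\,h^i_t1_{A_i}\di\meas_i\Bigr)^{1/2}\le2\sqrt t.
$$

Now apply Lemma~\ref{lem:smooth} on $X_i$ to $(-M)\vee f_i\wedge M$. We obtain $u_i,g_i$, with $L$ independent
of $i$, such that
$$
\|u_i-f_i\|\le3\sqrt t,\qquad \|g_i\|^2\le e^{-Kt}\En_i(f_i).
$$
Extend $u_i$ and $g_i^2\ge0$ to $Y$ with the same uniform and Lipschitz bounds. By the Arzel\`a--Ascoli
theorem, along a subsequence $u_i\to u$ and $g_i\to g$ locally uniformly in $Y$. The lower semicontinuity of
the norm gives
$$
\|u-f\|\le3\sqrt t,\qquad\|g\|^2\le e^{-Kt}b.
$$
Points of $X$ are limits of points of $X_i$, so \eqref{eq:two} passes to the limit. Therefore
$|\nabla u|\le g$ on $X$, and $\En(u)\le e^{-Kt}b$ by the definition of $\En$. Moreover, if $\chi\in C_c(Y)$
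and $1_C\le\chi\le1$, then
$$
a=\lim_i\|\chi f_i\|\le\lim_i\|\chi u_i\|+3\sqrt t=\|\chi u\|+3\sqrt t\le\|f\|+6\sqrt t.
$$
Let $t\downarrow0$. Since $u\to f$ in $L^2(\meas)$ and $\En$ is lower semicontinuous, both claims follow.
\end{proof}

We call $f_i\in\Ho(B_i)$ a \emph{recovery sequence} for $f\in H^{1,2}(X)$ if $f_i\to f$ strongly and
$\limsup_i\En_i(f_i)\le\En(f)$. In that case $\En_i(f_i)\to\En(f)$, by Proposition~\ref{prop:lower}.

\begin{proposition}[Recovery sequences]\label{prop:upper}
Let $X_i\ni z_i\to z$.
\begin{enumerate}
\item[(1)] For \emph{every} sequence $R_i\to R$, each $f\in\Ho(B)$ has a recovery sequence, and each
$f\in L^2(B)$ is a strong limit of functions $f_i\in\Ho(B_i)$.
\item[(2)] Each $f\in\Hh(B)$ has a recovery sequence for \emph{some} sequence $R_i\to R$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\rho_n:=R$ if $f\in\Ho(B)$, and $\rho_n:=R+1/n$ in case (2). Lemma~\ref{lem:ambient} provides
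$\varphi_n\in\LIP_c(B^Y_{\rho_n}(z))$ with
$$
\varphi_n\to f\ \text{ in }L^2(\meas),\qquad\limsup_{n\to\infty}\int(\lipa\varphi_n)^2\di\meas\le\En(f).
$$
(In case (1), first approximate $f$ in $H^{1,2}$ by functions in $\LIP_c(B)$.) For fixed $n$, the restrictions
$\varphi_n|_{X_i}$ converge strongly to $\varphi_n|_X$ and satisfy \eqref{eq:usc}. Only countably many test
functions are involved. Hence, if $n(i)\to\infty$ slowly enough, $f_i:=\varphi_{n(i)}|_{X_i}$ converge strongly
to $f$, and $\limsup_i\En_i(f_i)\le\En(f)$.

It remains to ensure that $f_i\in\LIP_c(B_i)$. In case (2), take $R_i:=\rho_{n(i)}+\dist(z_i,z)$. In case (1),
each $\varphi_n$ is supported in $B^Y_{R_i}(z_i)$ for large $i$, so it suffices to slow $n(i)$ down further and
to replace finitely many $f_i$ by $0$. For $f\in L^2(B)$ the same construction applies without the energy
bound, since $\LIP_c(B^Y_R(z))$ is dense in $L^2(B)$.
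\end{proof}

The usual polarization argument gives the convergence of scalar products.

\begin{corollary}\label{cor:polar}
Let $f_i\to f$ and $v_i\to v$ be two sequences as in Proposition~\ref{prop:lower}. Then
$\langle f_i,v_i\rangle\to\langle f,v\rangle$. If $(f_i)$ is a recovery sequence, then also
$\En_i(f_i,v_i)\to\En(f,v)$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:lower}, $\|f_i\pm v_i\|\to\|f\pm v\|$, which proves the first claim. Applied to
$f_i+sv_i$, the same proposition gives
$$
2s\,\En(f,v)\le\liminf_i2s\,\En_i(f_i,v_i)+s^2\sup_i\En_i(v_i).
$$
Divide by $|s|$ and let $s\to0$ from either side.
\end{proof}

For a constant sequence of spaces and balls, Proposition~\ref{prop:lower} says that $\Ho(B)$ embeds compactly
in $L^2(B)$. So $L^2(B)$ has an orthonormal basis of Dirichlet eigenfunctions $e_k\in\Ho(B)$, that is,
$$
\En(e_k,f)=\lambda_k\langle e_k,f\rangle\qquad\forall f\in\Ho(B),
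$$
with $\lambda_k=\lambda_k^D(B)\uparrow\infty$. The same holds for $B_i$, and we write
$\lambda_k^i=\lambda^D_k(B_i)$. Whenever eigenvalues are discussed we exclude, as in \cite{AH}, the case in
which $X$ is a single point. Then $X_i$ is not a point either, for large $i$.

\begin{definition}[Local Mosco convergence, {\cite[Definition 3.2]{AH}}]\label{def:mosco}
The local Cheeger energies \emph{Mosco converge at $(z,R)$} if, for all $X_i\ni z_i\to z$ and $R_i\to R$:
\begin{itemize}
\item[(a)] $\Ch_{(z,R)}(f)\le\liminf_i\Ch^i_{(z_i,R_i)}(f_i)$ whenever $f_i\in L^2(B_i)$ converge weakly to
$f\in L^2(B)$;
\item[(b)] each $f\in L^2(B)$ is the strong limit of some $f_i\in L^2(B_i)$ with
$\Ch^i_{(z_i,R_i)}(f_i)\to\Ch_{(z,R)}(f)$.
\end{itemize}
\end{definition}

\begin{theorem}[Ambrosio--Honda criterion]\label{thm:main}
For $z\in X$ and $R>0$, each of the following conditions implies the others.
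\begin{enumerate}
\item[(1)] The local Cheeger energies Mosco converge at $(z,R)$.
\item[(2)] $\Ho(B_R(z))=\Hh(B_R(z))$, that is, \eqref{eq:crit} holds.
\item[(3)] For all $z_i\to z$ and $R_i\to R$, \eqref{eq:eig} holds, and every sequence of $L^2$-normalized
eigenfunctions on $B_i$ with eigenvalues $\lambda^i_k$ has a subsequence converging strongly to an
eigenfunction on $B$ with eigenvalue $\lambda_k$.
\item[(4)] For all $z_i\to z$ and $R_i\to R$, \eqref{eq:eig} holds.
\end{enumerate}
Condition (2) involves only $X$. Hence, if these conditions hold for one sequence \eqref{eq:conv}, they hold
for every sequence of $\RCD^*(\hat K,\hat N)$ spaces converging to $X$, for any $\hat K\in\mathbb R$ and
$\hat N<\infty$.
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2). Let $f\in\Hh(B)$ and choose any $z_i\to z$. Condition (a), applied to the radii and the
recovery sequence of Proposition~\ref{prop:upper}(2), gives $\Ch_{(z,R)}(f)<\infty$. Thus $f\in\Ho(B)$.

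\smallskip
(2)$\Rightarrow$(1). If the lower limit in (a) is finite, apply Proposition~\ref{prop:lower} along a
subsequence attaining it. Since $\Hh(B)=\Ho(B)$, this proves (a). Condition (b) follows from
Proposition~\ref{prop:upper}(1) and (a).

\smallskip
(2)$\Rightarrow$(3). Take recovery sequences for $e_1,\dots,e_k$. By Corollary~\ref{cor:polar}, their Gram
matrices for $\langle\cdot,\cdot\rangle$ and for $\En_i$ converge to the identity and to
$\mathrm{diag}(\lambda_1,\dots,\lambda_k)$. The min-max principle gives $\limsup_i\lambda^i_k\le\lambda_k$.

Complete the given eigenfunctions $e^i_k$ to orthonormal families of eigenfunctions $e^i_1,\dots,e^i_k$ with
eigenvalues $\lambda_1^i,\dots,\lambda_k^i$. These are bounded in $H^{1,2}$. By Proposition~\ref{prop:lower},
every subsequence has a further subsequence along which $\lambda^i_j\to\mu_j$ and
$e^i_j\to v_j\in\Hh(B)=\Ho(B)$ strongly, for all $j\le k$. Test the equation of $e^i_j$ with a recovery
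sequence for $f\in\Ho(B)$. Corollary~\ref{cor:polar} shows that $\En(v_j,f)=\mu_j\langle v_j,f\rangle$, and
that the $v_j$ are orthonormal. So $B$ has $k$ orthonormal eigenfunctions with eigenvalues at most $\mu_k$,
whence $\lambda_k\le\mu_k$. Therefore $\mu_k=\lambda_k$, and (3) follows.

\smallskip
(3)$\Rightarrow$(4) is trivial.

\smallskip
(4)$\Rightarrow$(2). We use Ky Fan's inequality \cite{Fan}: if $T\ge0$ is a compact self-adjoint operator and
$v_1,\dots,v_k$ are orthonormal, then $\sum_j(Tv_j,v_j)$ is at most the sum of the $k$ largest eigenvalues of
$T$. For the operator representing the $L^2$ product on the Hilbert space $\Ho(B_i)$, it reads
\begin{equation}\label{eq:fan}
\sum_{j=1}^k\|v^i_j\|^2\le\sum_{j=1}^k\frac1{1+\lambda^i_j}
\qquad\text{for $H^{1,2}$-orthonormal }v^i_1,\dots,v^i_k\in\Ho(B_i).
\end{equation}
Suppose that (2) fails. Then there is $w\in\Hh(B)$ with $\|w\|_{H^{1,2}}=1$ which is $H^{1,2}$-orthogonal to
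$\Ho(B)$. Choose $z_i\to z$, and radii $R_i\to R$ for which $w$ has a recovery sequence. The functions
$$
\frac{e_1}{\sqrt{1+\lambda_1}},\ \dots,\ \frac{e_{k-1}}{\sqrt{1+\lambda_{k-1}}},\ w
$$
are $H^{1,2}$-orthonormal, and by Proposition~\ref{prop:upper}(1) they all have recovery sequences in these
same balls. By Corollary~\ref{cor:polar}, Gram--Schmidt orthonormalization changes those sequences by $o(1)$ in
$H^{1,2}$. Passing to the limit in \eqref{eq:fan} and cancelling the first $k-1$ terms, we get
$$
\|w\|^2\le\frac1{1+\lambda_k}.
$$
Letting $k\to\infty$ gives $w=0$, a contradiction.
\end{proof}

\end{document}
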